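\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Navier-Stokes equations with degenerate viscosities]
{A short proof of local well-posedness for viscous polytropic fluids
with degenerate viscosities and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35Q30, 76N10; Secondary: 35A01, 35K65}
\keywords{Compressible Navier-Stokes equations, vacuum, degenerate viscosity,
regular solutions, Friedrichs method}

\begin{abstract}
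We give a short, self-contained proof of the theorem of Li, Pan and Zhu on the
local existence and uniqueness of regular solutions to the three-dimensional
isentropic Navier-Stokes equations with viscosities proportional to
$\rho^\delta$, $\delta>1$, for large data with vacuum. When the equations are
written in terms of the weighted gradient $\rho^{(\delta-1)/2}\nabla u$, the
whole $H^3$ estimate follows from one commutator inequality, and the nonlinear
operator satisfies a one-sided Lipschitz condition in $L^2$. The solution is
then the limit of a single sequence of ordinary differential equations. No
linearized problem, artificial viscosity or compactness theorem is needed. The
proof also shows that the velocity is continuous in time with values in $H^3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the construction of smooth compressible flows whose
viscosity vanishes with the density. The density $\rho\geq0$ and the velocity
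$u\in\R^3$ obey the isentropic Navier-Stokes system
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\[4pt]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\dv\mathbb{T}
\end{cases}
\end{equation}
for $x\in\R^3$ and $t>0$. We prescribe the initial values and a state at
infinity with constant density $\overline\rho\geq0$:
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad
(\rho,u)\to(\overline\rho,0)\quad\text{as }|x|\to\infty.
\end{equation}
The pressure and the viscous stress are
\begin{equation}\label{laws}
P=A\rho^\gamma,\qquad \mathbb{T}=\rho^\delta\,\mathbb{S}(u),\qquad
\mathbb{S}(u)=\alpha\big(\nabla u+(\nabla u)^\top\big)+\beta\,(\dv u)\,\mathbb{I}_3,
\end{equation}
and the constants are assumed throughout to satisfy
\begin{equation}\label{range}
A>0,\quad\gamma>1,\quad\alpha>0,\quad2\alpha+3\beta\geq0,\quad
1<\delta\leq\min\Big\{\frac{\gamma+1}{2},3\Big\}.
\end{equation}

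For densities bounded away from zero, local solvability goes back to Nash
\cite{Nash}. In the presence of vacuum, Makino-Ukai-Kawashima \cite{MUK} solved
the Euler equations by taking a power of the density as an unknown. For constant
viscosities, Cho-Choe-Kim \cite{CCK} used a compatibility condition on the data
and the ellipticity of the Lam\'e operator. The case $\delta=1$, in two
dimensions and with vacuum only at infinity, was treated by Li-Pan-Zhu
\cite{LPZ1}.

For $\delta>1$ the ellipticity is lost at vacuum, even after the momentum
equations are divided by $\rho$. Li-Pan-Zhu \cite{LPZ} proved that the problem
is nevertheless locally well-posed in the range \eqref{range}, with no
restriction on the vacuum set. They linearize the system, add an artificial
viscosity, estimate the derivatives order by order, remove the artificial
viscosity by compactness, and finally iterate. The same scheme is used by
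Geng-Li-Zhu \cite{GLZ}, who allow more exponents when $\overline\rho=0$ and
$\rho_0^{(\gamma-1)/2}\in H^3$, and by Li-Yu \cite{LY}, who allow different
powers in the two viscosities. Global solutions for a class of expanding flows
were obtained by Xin-Zhu \cite{XZ}. Our purpose is to prove the existence
theorem of \cite{LPZ} by a direct argument.

We write $|f|_p$ for the norm of $L^p(\R^3)$ and $\int f$ for the integral over
$\R^3$. The norm of $H^s(\R^3)$ is $\|f\|_s=|\jb{\xi}^s\widehat f\,|_2$, where
$\jb{\xi}=(1+|\xi|^2)^{1/2}$. Thus $|f|_2$ is the $L^2$ norm, while $\|f\|_2$
is the $H^2$ norm. Also, $D^2=\{f\in L^1_{loc}:\nabla^2f\in L^2\}$. The
following class of solutions is the one introduced in \cite{LPZ}.

\begin{definition}[\textbf{Regular solutions}]\label{def}
A pair $(\rho,u)$ is a regular solution of \eqref{ns}-\eqref{data} in
$\R^3\times[0,T]$ if
\begin{itemize}
\item[(A)] \eqref{ns} holds in the sense of distributions, and \eqref{data} holds;
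\item[(B)] $\rho\geq0$,
$\rho^{\frac{\delta-1}{2}}-\overline\rho^{\frac{\delta-1}{2}}\in C([0,T];H^3)$
and $(\rho^{\frac{\delta-1}{2}})_t\in C([0,T];H^2)$;
\item[(C)] $u\in C([0,T];H^{s'})\cap L^\infty([0,T];H^3)$ for all $s'\in[2,3)$,
and
\[
\rho^{\frac{\delta-1}{2}}\nabla^4u\in L^2([0,T];L^2),\qquad
u_t\in C([0,T];H^1)\cap L^2([0,T];D^2);
\]
\item[(D)] $u_t+u\cdot\nabla u=0$ (almost everywhere) on the set $\{\rho=0\}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{range}, and let
\begin{equation}\label{init}
\rho_0\geq0,\qquad
\Big(\rho_0^{\frac{\delta-1}{2}}-\overline\rho^{\frac{\delta-1}{2}},\,u_0\Big)\in H^3.
\end{equation}
Then, for some $T_*>0$, the problem \eqref{ns}-\eqref{data} has exactly one
regular solution in $\R^3\times[0,T_*]$. Moreover, $u\in C([0,T_*];H^3)$.
\end{theorem}

\begin{remark}
Apart from its last sentence, this is \cite[Theorem 1.1]{LPZ}, where the
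velocity is shown to be continuous in $H^{s'}$ for $s'<3$. Our proof of
uniqueness makes no use of the condition on
$\rho^{\frac{\delta-1}{2}}\nabla^4u$. The blow-up results of \cite{LPZ} are not
discussed here.
\end{remark}

\begin{remark}\label{classical}
As observed in \cite{LPZ}, the solution is classical for $t>0$, in the sense
that $\rho$, $u$, their first derivatives and $\dv\mathbb{T}$ are continuous.
In particular, {\rm(D)} then holds at every vacuum point. The Appendix gives a
short proof of this fact, which is not needed for Theorem \ref{main}.
\end{remark}

We now describe the argument. With $\phi=\rho^{\frac{\delta-1}{2}}$ and
$w=\phi\nabla u$, the system takes the form
\[
\phi_t+u\cdot\nabla\phi=-\tfrac{\delta-1}{2}\tr w,\qquad
u_t+u\cdot\nabla u=\phi\,(\dv\cA w+F).
\]
Here $\cA$ is a constant positive definite operator on matrices, and $F$ is
bounded in $H^2$ when $(\phi,u)$ is bounded in $H^3$. Two features matter. The
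products in $w$ and $F$ need not be expanded in the energy estimate, and the
entire force, including the pressure, has $\phi$ as a factor. In an estimate
with a multiplier $\Lambda$ of order three, we commute this factor onto the
test function $\Lambda u$. Since
\[
\nabla(\phi\Lambda u)=\Lambda w+\text{a term bounded in }L^2,
\]
one integration by parts produces the dissipation $\|w\|_3^2$, and all other
terms are $O(1+\|w\|_3)$. The same computation for a difference, with
$\Lambda=1$, gives a one-sided Lipschitz bound in $L^2$. Both inequalities
concern the nonlinear operator at a fixed time, and neither needs the sign of
$\phi$. They therefore apply directly to a Fourier truncation of the nonlinear
system.

The variable $\phi$, and the discovery that $\phi\nabla^4u$ compensates for the
loss of derivatives in both equations, are due to \cite{LPZ}. The tools are
classical. They are the Friedrichs approximation, with bounds in a high norm and
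convergence in a low norm (see \cite[Chapter 4]{BCD} and \cite[Chapter 3]{MB}),
and an elementary commutator inequality of Kato-Ponce type \cite{KP}. Energy
estimates without ellipticity belong to the linear theory in \cite{OR}. The
square root of a degenerate viscosity, together with commutator estimates, also
underlies the work of Fanelli and Granero-Belinch\'on \cite{FG} and of
Cuvillier-Fanelli-Salguero \cite{CFS} on Kolmogorov's turbulence model. Our
contribution is the arrangement of \eqref{ns} that reduces Theorem \ref{main}
to these tools.

Section 2 contains a product estimate and the commutator inequality. In Section
3 we reformulate the problem, prove the two inequalities just described, and
deduce Theorem \ref{main}. Section 4 is the Appendix.

\section{Preliminaries}

We use the Sobolev embeddings $H^1\subset L^3\cap L^6$ and
$H^s\subset C\cap L^\infty$ for $s>3/2$, and the following standard estimate.

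\begin{lemma}\label{prod}
Let $c\in\R$, $a-c\in H^2$ and $k\in\{-1,0,1,2\}$. Then
\[
\|ag\|_k\leq C\big(|c|+\|a-c\|_2\big)\|g\|_k\quad\text{for all }g\in H^k.
\]
\end{lemma}

\begin{proof}
For $k\geq0$, use the Leibniz rule, H\"older's inequality and the embeddings
above. The case $k=-1$ is dual to $k=1$.
\end{proof}

For $1\leq R<\infty$, let $\Lambda_R$ be the Fourier multiplier with symbol
\[
m_R(\xi)=\min\{\jb{\xi}^3,R\}.
\]
It is self-adjoint, commutes with derivatives, and is bounded on every $H^s$.
Moreover,
\begin{equation}\label{lam}
\|\Lambda_Rf\|_{-1}\leq\|f\|_2,\qquad
|\Lambda_Rf|_2\nearrow\|f\|_3\quad\text{as }R\to\infty.
\end{equation}
The truncation allows us to use the same energy estimate for the approximate
solutions and for their limit.

\begin{lemma}\label{comm}
Let $a\in\R+H^3$ and $g\in H^2$. Then, with $C$ independent of $R$,
\[
|\Lambda_R(ag)-a\Lambda_Rg|_2\leq C\|\nabla a\|_2\|g\|_2.
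\]
\end{lemma}

\begin{proof}
Constants commute with $\Lambda_R$, so we may take $a\in H^3$. The Fourier
transform of the commutator is a constant multiple of
$\int(m_R(\xi)-m_R(\eta))\,\widehat a(\xi-\eta)\widehat g(\eta)\,d\eta$, and
\[
|m_R(\xi)-m_R(\eta)|\leq|\jb{\xi}^3-\jb{\eta}^3|
\leq C|\xi-\eta|\big(\jb{\xi-\eta}^2+\jb{\eta}^2\big).
\]
Young's convolution inequality therefore bounds the commutator in $L^2$ by
\[
C\big(\|\nabla a\|_2\,|\widehat g|_1+|\widehat{\nabla a}|_1\,\|g\|_2\big).
\]
Finally, $|\widehat f|_1\leq C\|f\|_2$ because $\jb{\xi}^{-2}\in L^2(\R^3)$.
\end{proof}

\section{Existence of regular solutions}

\subsection{Reformulation}
Put
\[
\kappa=\frac{\delta-1}{2},\qquad p=\frac{2(\gamma-\delta)}{\delta-1},\qquad
\overline\phi=\overline\rho^{\,\kappa},\qquad
q(s)=\frac{A\gamma}{\kappa}\int_0^s|r|^p\,dr\quad(s\in\R).
\]
By \eqref{range} we have $0<\kappa\leq1$ and $p\geq2$. In particular,
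$q\in C^3(\R)$. Our conventions are $(\nabla u)_{ij}=\partial_ju^{(i)}$ and
$(\dv X)_i=\sum_j\partial_jX_{ij}$. For a $3\times3$ matrix $X$, let
\[
\cA X=\alpha X+(\alpha+\beta)(\tr X)\,\mathbb{I}_3.
\]
Then $\dv\mathbb{S}(u)=\dv(\cA\nabla u)$. Since $\alpha+\beta\geq\alpha/3>0$,
\begin{equation}\label{coer}
\cA X:X\geq\alpha|X|^2.
\end{equation}

For any $U=(\phi-\overline\phi,u)\in H^3$, with no sign condition on $\phi$,
define
\begin{equation}\label{wFG}
w=\phi\nabla u,\qquad
F=\Big(\frac\delta\kappa\,\mathbb{S}(u)-\cA\nabla u\Big)\nabla\phi-\nabla q(\phi),
\qquad G=\dv\cA w+F.
\end{equation}
By the product rule,
\begin{equation}\label{G}
G=\phi\dv\mathbb{S}(u)+\frac\delta\kappa\,\mathbb{S}(u)\nabla\phi
-\frac{A\gamma}{\kappa}|\phi|^p\nabla\phi.
\end{equation}
If $\phi\geq0$ and $\rho=\phi^{1/\kappa}$, then
\[
\rho^\delta=\rho\phi^2,\qquad
\nabla\rho^\delta=\frac\delta\kappa\,\rho\phi\nabla\phi,\qquad
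\nabla P=\frac{A\gamma}{\kappa}\,\rho\phi^{p+1}\nabla\phi,
\]
and hence
\begin{equation}\label{force}
\dv\mathbb{T}-\nabla P=\rho\,\phi\,G.
\end{equation}
This leads to the problem
\begin{equation}\label{ref}
U_t=\cN(U):=-u\cdot\nabla U+\big(-\kappa\tr w,\ \phi G\big),\qquad U(0)=U_0.
\end{equation}
We first solve \eqref{ref}, and return to \eqref{ns} in Subsection 3.4.

\begin{theorem}\label{thm2}
For each $U_0\in H^3$ there are $T_*>0$ and a solution of \eqref{ref} with
\[
U\in C([0,T_*];H^3)\cap C^1([0,T_*];H^1),\qquad w\in L^2([0,T_*];H^3).
\]
For any $T>0$, problem \eqref{ref} has at most one solution in
$L^\infty([0,T];H^3)\cap C^1([0,T];L^2)$.
\end{theorem}

\subsection{Estimates for the nonlinear operator}
In this subsection, $U,U_1,U_2$ are functions of $x$ alone, with $H^3$ norms at
most $M$. In particular, they and their gradients are bounded pointwise. The
letter $C$ and the constants in $O(\cdot)$ depend only on $M$, $\overline\rho$
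and the constants in \eqref{range}. A subscript $i$ marks the quantities
associated with $U_i$, and we set
\[
V=(\psi,v)=U_1-U_2,\qquad z=w_1-w_2.
\]
Subtraction gives
\begin{gather}
z=\phi_1\nabla v+\psi\nabla u_2=\phi_2\nabla v+\psi\nabla u_1,\label{z}\\
\cN(U_1)-\cN(U_2)=-u_1\cdot\nabla V-v\cdot\nabla U_2
+\big(-\kappa\tr z,\ \phi_1(G_1-G_2)+\psi G_2\big).\label{diff}
\end{gather}
We begin with the bounds that follow from the product estimate alone.

\begin{lemma}\label{lip}
We have $\|F\|_2+\|\cN(U)\|_1\leq C$, and
\begin{align}
\|F_1-F_2\|_k&\leq C\|V\|_{k+1}\qquad(k=-1,0,1),\label{Flip}\\
\|\cN(U_1)-\cN(U_2)\|_k&\leq C\|V\|_{k+2}\qquad(k=0,1).\label{Nlip}
\end{align}
\end{lemma}

\begin{proof}
Since $q'\in C^2$, the chain rule gives
$\|q'(\phi)-q'(\overline\phi)\|_2\leq C$. By Lemma \ref{prod}, multiplication
by $q'(\phi)$ is bounded on $L^2$, $H^1$ and $H^2$. The identities
\[
\nabla q(\phi)=q'(\phi)\nabla\phi,\qquad
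q(\phi_1)-q(\phi_2)=\int_0^1q'(\phi_2+\theta\psi)\,\psi\,d\theta
\]
now give $\|F\|_2\leq C$ and \eqref{Flip} for the pressure part of $F$. The
rest of $F$ is bilinear in $\nabla\phi,\nabla u\in H^2$, so Lemma \ref{prod}
applies to it directly.

Let $k=0,1$. From \eqref{z} we get $\|z\|_{k+1}\leq C\|V\|_{k+2}$, and
therefore $\|G_1-G_2\|_k\leq C\|V\|_{k+2}$. Also $\|G_2\|_1\leq C$, since
$\|w_2\|_2\leq C$. Applying Lemma \ref{prod} to \eqref{diff} gives
\eqref{Nlip}. As $\cN(0)=0$, this includes $\|\cN(U)\|_1\leq C$.
\end{proof}

The next lemma is the complete $H^3$ estimate.

\begin{lemma}\label{energy}
If $w\in H^3$, then, with $C$ independent of $R$,
\[
\Big|\int\Lambda_R\,\cN(U)\cdot\Lambda_RU+\int\cA\Lambda_Rw:\Lambda_Rw\Big|
\leq C(1+\|w\|_3).
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_R$ and $K=1+\|w\|_3$. The integrations by parts below
are justified because $\Lambda U$ and $\Lambda w$ belong to $H^3$. By Lemma
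\ref{comm},
\[
\int\Lambda(u\cdot\nabla U)\cdot\Lambda U
=-\frac12\int(\dv u)\,|\Lambda U|^2+O(1)=O(1).
\]
The term $\kappa\int\Lambda(\tr w)\,\Lambda(\phi-\overline\phi)$ is $O(K)$ by
the Cauchy-Schwarz inequality.

It remains to treat $\phi G$. Lemma \ref{comm}, with $a=\phi$ and $g=\nabla u$,
shows that $\nabla(\phi\Lambda u)=\phi\Lambda\nabla u+\Lambda u\otimes\nabla\phi$
satisfies
\begin{equation}\label{key}
|\nabla(\phi\Lambda u)-\Lambda w|_2\leq C,\qquad\text{and so}\qquad
\|\phi\Lambda u\|_1\leq CK.
\end{equation}
Since $\|G\|_2\leq CK$, the same lemma with $g=G$ gives
\begin{align*}
\int\Lambda(\phi G)\cdot\Lambda u
&=\int\Lambda G\cdot\phi\Lambda u+O(K)\\
&=-\int\cA\Lambda w:\nabla(\phi\Lambda u)+\int\Lambda F\cdot\phi\Lambda u+O(K)\\
&=-\int\cA\Lambda w:\Lambda w+O(K).
\end{align*}
The last step uses \eqref{key} and $\|\Lambda F\|_{-1}\leq\|F\|_2\leq C$.
\end{proof}

The corresponding estimate for differences is a one-sided Lipschitz condition.

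\begin{lemma}\label{onesided}
We have
\[
\int\big(\cN(U_1)-\cN(U_2)\big)\cdot(U_1-U_2)\leq C|U_1-U_2|_2^2.
\]
\end{lemma}

\begin{proof}
By \eqref{z}, for $i=1,2$,
\begin{equation}\label{key2}
|\nabla(\phi_iv)-z|_2\leq C|V|_2,\qquad\text{and so}\qquad
\|\phi_iv\|_1\leq C(|z|_2+|V|_2).
\end{equation}
Put $\Theta=|V|_2(|z|_2+|V|_2)$, and integrate \eqref{diff} against $V$. The
terms $u_1\cdot\nabla V$ (after integration by parts), $v\cdot\nabla U_2$ and
$\tr z$ contribute $O(\Theta)$. By \eqref{coer}, \eqref{key2} and \eqref{Flip}
with $k=-1$,
\[
\int(G_1-G_2)\cdot\phi_1v
=-\int\cA z:\nabla(\phi_1v)+\int(F_1-F_2)\cdot\phi_1v
\leq-\alpha|z|_2^2+C\Theta.
\]
Finally, \eqref{G} gives $|G_2|\leq C(1+|\phi_2||\nabla^2u_2|)$ pointwise, so
\eqref{key2} yields
\[
\int\psi\,G_2\cdot v
\leq C|\psi|_2\big(|v|_2+|\nabla^2u_2|_3\,|\phi_2v|_6\big)\leq C\Theta.
\]
The total is at most $-\alpha|z|_2^2+C\Theta\leq C|V|_2^2$.
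\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
\begin{proof}
Fix $M=\|U_0\|_3+1$.

\medskip
\noindent\underline{Step 1}. Approximate solutions.
For $n\geq1$, let $J_n$ be the orthogonal projection of $L^2$ onto the subspace
$E_n$ of functions with Fourier transform supported in $\{|\xi|\leq n\}$. All
Sobolev norms are equivalent on $E_n$. By \eqref{Nlip}, $J_n\cN$ is Lipschitz
on bounded subsets of $E_n$. Hence the ordinary differential equation
\begin{equation}\label{ode}
U^n_t=J_n\cN(U^n),\qquad U^n(0)=J_nU_0
\end{equation}
has a $C^1$ solution in $E_n$, which continues as long as it stays bounded. The
associated matrix $w^n$ lies in $H^3$, since $U^n\in H^4$.

For $R\geq\jb{n}^3$ we have $|\Lambda_RU^n|_2=\|U^n\|_3$. Since $J_n$ is
self-adjoint and $J_nU^n=U^n$, Lemma \ref{energy} and \eqref{coer} give
\[
\frac12\frac{d}{dt}\|U^n\|_3^2=\int\Lambda_R\,\cN(U^n)\cdot\Lambda_RU^n
\leq-\alpha|\Lambda_Rw^n|_2^2+C(1+\|w^n\|_3)
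\]
whenever $\|U^n\|_3\leq M$. Letting $R\to\infty$ and using Young's inequality,
we obtain
\[
\frac{d}{dt}\|U^n\|_3^2+\alpha\|w^n\|_3^2\leq C_1,
\]
with $C_1>0$ independent of $n$. Set $T_*=1/(2C_1)$. As
$\|U_0\|_3^2+\frac12<M^2$, the norm $\|U^n\|_3$ cannot reach $M$ by time $T_*$.
Thus $U^n$ exists on $[0,T_*]$, and
\begin{equation}\label{bound}
\sup_{0\leq t\leq T_*}\|U^n(t)\|_3\leq M,\qquad
\alpha\int_0^{T_*}\|w^n\|_3^2\,dt\leq M^2.
\end{equation}

\medskip
\noindent\underline{Step 2}. Convergence.
Write \eqref{ode} as $U^n_t=\cN(U^n)+r^n$. Then
\[
|r^n|_2\leq n^{-1}\|\cN(U^n)\|_1\leq C/n.
\]
For $l\geq n$, Lemma \ref{onesided} gives
\[
\frac{d}{dt}|U^l-U^n|_2^2\leq C|U^l-U^n|_2^2+Cn^{-2},\qquad
|U^l(0)-U^n(0)|_2\leq M/n.
\]
By Gronwall's inequality, $(U^n)$ is Cauchy in $C([0,T_*];L^2)$. By
\eqref{bound} and the inequality $\|f\|_2\leq|f|_2^{1/3}\|f\|_3^{2/3}$, it
converges in $C([0,T_*];H^2)$ to some $U$. It follows that $w^n\to w$ in
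$C([0,T_*];L^2)$, and by Fatou's lemma $U$ and $w$ also satisfy \eqref{bound}.
By \eqref{Nlip} with $k=0$, $U^n_t\to\cN(U)$ in $C([0,T_*];L^2)$. Hence
$U\in C^1([0,T_*];L^2)$ solves \eqref{ref}.

\medskip
\noindent\underline{Step 3}. Time continuity.
Lemma \ref{energy}, now applied to $U$, shows that for almost every $t$,
\[
\Big|\frac{d}{dt}|\Lambda_RU|_2^2\Big|\leq C(1+\|w\|_3^2).
\]
The right side is integrable and independent of $R$. Integrating and letting
$R\to\infty$, we find
\[
\big|\|U(t)\|_3^2-\|U(s)\|_3^2\big|\leq C\int_s^t(1+\|w\|_3^2)\,d\tau
\qquad(0\leq s\leq t\leq T_*).
\]
So $\|U(t)\|_3$ is continuous. Also $U$ is weakly continuous in $H^3$, being
bounded in $H^3$ and continuous in $L^2$. These two facts give
$U\in C([0,T_*];H^3)$. Then $U_t=\cN(U)\in C([0,T_*];H^1)$ by \eqref{Nlip}.

\medskip
\noindent\underline{Step 4}. Uniqueness.
Let $U_1,U_2$ be two solutions in the stated class, and now take for $M$ a
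common bound for their $H^3$ norms. Lemma \ref{onesided} gives
$\frac{d}{dt}|U_1-U_2|_2^2\leq C|U_1-U_2|_2^2$, so $U_1=U_2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Suppose first that $(\rho,u)$ is any pair satisfying (B) and (C), and let
$\phi=\rho^\kappa$. Then $\phi$ is $C^1$ in $(x,t)$. So are $\rho$,
$\rho^\delta$ and $P$, because $1/\kappa\geq1$. Every term in \eqref{ns} is
therefore a locally integrable function. The product rule and \eqref{force}
give, almost everywhere,
\begin{equation}\label{ident}
\begin{gathered}
\rho_t+\dv(\rho u)
=\kappa^{-1}\phi^{\frac1\kappa-1}\big(\phi_t+u\cdot\nabla\phi+\kappa\tr w\big),\\[3pt]
\begin{aligned}
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla P-\dv\mathbb{T}\\
&\qquad=\big(\rho_t+\dv(\rho u)\big)u+\rho\big(u_t+u\cdot\nabla u-\phi G\big),
\end{aligned}
\end{gathered}
\end{equation}
where $\phi^{\frac1\kappa-1}=1$ if $\kappa=1$.

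\medskip
\noindent\underline{Step 1}. Existence.
Let $U$ be the solution given by Theorem \ref{thm2} for
$U_0=(\rho_0^\kappa-\overline\phi,u_0)$. By Lemma \ref{prod},
\begin{equation}\label{transport}
\phi_t=-u\cdot\nabla\phi-\kappa\phi\dv u\in C([0,T_*];H^2).
\end{equation}
Thus $\phi$ is $C^1$, while $u$ and $\nabla u$ are bounded and continuous.
Along each particle path, \eqref{transport} reads
$\frac{d}{dt}\phi=-\kappa\phi\dv u$, and hence $\phi\geq0$. We set
$\rho=\phi^{1/\kappa}$, so that (B) holds.

Since $\|G\|_2\leq C(1+\|w\|_3)$, we have
\[
u_t=-u\cdot\nabla u+\phi G\in L^2([0,T_*];H^2).
\]
The product $\phi\nabla^4u$ is defined in $H^{-1}$ by Lemma \ref{prod}. The
Leibniz rule, applied to smooth approximations of $u$, gives
\[
|\phi\nabla^4u-\nabla^3w|_2\leq C\big(|\nabla\phi|_\infty|\nabla^3u|_2
+|\nabla^2\phi|_3|\nabla^2u|_6+|\nabla^3\phi|_2|\nabla u|_\infty\big)\leq C.
\]
So $\phi\nabla^4u\in L^2([0,T_*];L^2)$. The rest of (C), and the continuity of
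$u$ in $H^3$, are contained in Theorem \ref{thm2}.

Now \eqref{ident} yields \eqref{ns}. The conditions \eqref{data} hold because
$U(0)=U_0$ and functions in $H^3$ vanish at infinity. Finally, (D) holds
because $\phi G=0$ where $\rho=0$.

\medskip
\noindent\underline{Step 2}. Uniqueness.
Let $(\rho,u)$ be any regular solution on $[0,T]$. Then
$U=(\rho^\kappa-\overline\phi,u)$ belongs to
$L^\infty([0,T];H^3)\cap C^1([0,T];L^2)$. On $\{\phi>0\}$, the equation
$U_t=\cN(U)$ follows from \eqref{ident}. At a point of $\{\phi=0\}$ with
$0<t<T$, the $C^1$ function $\phi$ has a minimum. Hence $\phi_t$, $\nabla\phi$
and $w$ vanish there, and the first component of the equation holds. On this
set the velocity component is exactly (D). Thus $U$ solves \eqref{ref}, and it
is unique by Theorem \ref{thm2}.
\end{proof}

\section{Appendix: Proof of Remark \ref{classical}}

We already know that $\rho$ and $P$ are $C^1$ and that $u,\nabla u$ are
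continuous. Since $\dv\mathbb{T}=\nabla P+\rho(u_t+u\cdot\nabla u)$, it
suffices to prove that $u_t$ is continuous for $t>0$.

We repeat the estimate for differences at the level of $H^2$. Let
$\Lambda=1-\Delta$, so that $|\Lambda f|_2=\|f\|_2$ and
\begin{equation}\label{comm2}
|\Lambda(ag)-a\Lambda g|_2=|g\Delta a+2\nabla a\cdot\nabla g|_2
\leq C\|\nabla a\|_2\|g\|_1.
\end{equation}
For $0<h<T_*$, use the notation of Subsection 3.2 with $U_1=U(t+h)$ and
$U_2=U(t)$. Since $U_t\in L^2([0,T_*];H^2)$, the function $\|V\|_2^2$ is
absolutely continuous, with derivative
$2\int\Lambda(\cN(U_1)-\cN(U_2))\cdot\Lambda V$. Fix a time at which
$w_1,w_2\in H^3$, and put $\Theta=\|V\|_2(\|z\|_2+\|V\|_2)$.

In \eqref{diff}, the terms $u_1\cdot\nabla V$ (by \eqref{comm2} and integration
by parts), $v\cdot\nabla U_2$ and $\tr z$ contribute $O(\Theta)$. The term
$\psi G_2$ contributes at most $C(1+\|w_2\|_3)\|V\|_2^2$, by Lemma \ref{prod}.
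Next, \eqref{z}, \eqref{comm2} and \eqref{Flip} give
\begin{gather*}
|\nabla(\phi_1\Lambda v)-\Lambda z|_2+\|\Lambda(F_1-F_2)\|_{-1}\leq C\|V\|_2,\\
\|\phi_1\Lambda v\|_1+\|G_1-G_2\|_1\leq C(\|z\|_2+\|V\|_2).
\end{gather*}
Commuting $\phi_1$ by \eqref{comm2} and integrating by parts, we obtain
\begin{align*}
\int\Lambda\big(\phi_1(G_1-G_2)\big)\cdot\Lambda v
&=-\int\cA\Lambda z:\nabla(\phi_1\Lambda v)
+\int\Lambda(F_1-F_2)\cdot\phi_1\Lambda v+O(\Theta)\\
&\leq-\alpha\|z\|_2^2+C\Theta.
\end{align*}
Altogether, $\frac{d}{dt}\|V\|_2^2\leq C(1+\|w(t)\|_3)\|V\|_2^2$ for almost
every $t$. By Gronwall's inequality, $\|V(t)\|_2\leq C\|V(s)\|_2$ for
$0\leq s\leq t\leq T_*-h$, with $C$ independent of $h$. Therefore
\[
t\|V(t)\|_2^2\leq C\int_0^t\|V(s)\|_2^2\,ds
\leq Ch^2\int_0^{T_*}\|U_t\|_2^2\,ds.
\]
Divide by $h^2$ and let $h\to0$. Since $U_t\in C([0,T_*];H^1)$, Fatou's lemma
gives $t\|U_t(t)\|_2^2\leq C$ for $0<t\leq T_*$. By interpolation,
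$U_t\in C((0,T_*];H^{7/4})$. Hence $u_t$ is continuous on
$\R^3\times(0,T_*]$.\qed

\end{document}
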